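# A Provably Accessible Representation Manifold in Asymmetric Recurrent Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replica calculations and simulations suggest that a random asymmetric network of $N$ binary neurons with self-coupling $J_D$ has a rare, dense and accessible cluster of fixed points. We prove this for every $J_D\ge0.65$. The cluster is connected by single flips and has diameter $N$. It is exponentially large, yet it holds an exponentially small share of all fixed points. An explicit local dynamics reaches it in $\log_2N+O(1)$ parallel steps, including at self-couplings below the value $0.8$ that the plain update rule needs in simulations. We also prove that the plain rule converges for $J_D\ge1.8$, where the earlier guarantee required $J_D\simeq\sqrt{2\ln N}$. Above another absolute constant it converges for all inputs, initial states and update schedules at once.

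---

Badalotti, Baldassi, Mézard, Scardecchia and Zecchina [1] proposed to train asymmetric recurrent networks by stabilizing states that the dynamics already reaches. Their scheme rests on a property of the untrained network: a self-coupling creates a subdominant, dense, connected and accessible set of fixed points, the Representation Manifold (RM).

The evidence for this property has been heuristic or numerical. A replica calculation of the local entropy [2] places the onset of the RM at $J_D\simeq0.07$. In simulations, reinforced belief propagation finds fixed points above $0.35$, likelihood optimization above $0.5$, and the plain update rule above $0.8$ [1,3]. The convergence guarantee derived in [1] needs $J_D\simeq\sqrt{2\ln N}$, where the initial state is already fixed, and ref. [4] reports a threshold that varies slowly with $N$. Scardecchia and Zecchina [5] extend the local entropy calculation to dendritic neurons, for which they predict a finite threshold by dynamical mean-field theory.

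The closest rigorous work that we know is by Abbe, Li and Sly [6]. Using a multiscale algorithm inspired by Kim and Roche [7], they construct accessible wide clusters for binary perceptrons at sufficiently small constraint density. Their theorems do not cover the recurrent network, which has as many constraints as variables and in which each constraint changes sign with its own neuron.

Here we prove that the RM exists and is accessible at an explicit constant self-coupling. We first define the model and a local dynamics. We then state the results on the RM, on the plain rule, and on the limits of local dynamics. The geometric argument is in the End Matter, and the probabilistic estimates are in the Supplementary Material (SM).

**Core Module.** We take the core module of [1] without dilution. The couplings $J_{ij}$, $i\ne j$, are independent $\mathcal N(0,1/N)$. We set $J_{ii}=0$ and write the self-coupling separately. The plain rule for $s\in\{-1,1\}^N$ is
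$$
s_i\leftarrow \operatorname{sgn}\big((Js)_i+J_Ds_i+b_i\big),\tag{1}
$$
with no flip in case of a tie. The input $b$ is zero except in Theorem 2.

Call $-s_i(Js)_i$ the *violation* of neuron $i$. Let $F(a)$ be the set of states whose violations are all at most $a$, so that $F(J_D)$ is the set of fixed points. A *cluster* is a connected component of $F(J_D)$ under single flips. Distances between states are Hamming distances, and "w.h.p." means with probability tending to one as $N\to\infty$.

We write $\varphi$, $\Phi$ and $H=1-\Phi$ for the standard normal density, distribution function and tail. We also use two increasing functions on $(0,2]$:
$$
\omega(x)=\sqrt{x\ln(2e/x)},\qquad W(x)=11\sqrt{x\ln(30/x)}.
$$

**Local Dynamics.** Each neuron receives an independent seed $\xi_i\sim\mathcal N(0,1)$. Afterwards it uses only its own incoming field, its own memory and the step number. No transposed weights are needed. The integers $n$ and $T$ below are absolute constants, fixed in SM-B.

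1. *Integration.* Put $q_k=\sin(\pi k/2n)$ and $g_k=\sqrt{n(q_{k+1}-q_k)}$. Starting from $y^1=\sqrt{q_1}\,\xi$ and $m^0=0$, iterate for $k=1,\dots,n-1$:
$$
m^k=\operatorname{erf}\!\Big(\frac{y^k}{\sqrt{2(1-q_k)}}\Big),\qquad y^{k+1}=y^k+g_kJ(m^k-m^{k-1}).
$$
Set $s=\operatorname{sgn}(y^n)$.

2. *Correction.* For $T$ synchronous steps, flip every neuron whose violation exceeds $0.646$ and that has not yet flipped in this stage.

3. *Consolidation.* For $j=0,\dots,\lfloor\log_2N\rfloor$, apply (1) synchronously with self-coupling $a_j$. Here $a_0=0.646$, $a_{j+1}=a_j+9\omega(2^{-j}x_0)$ and $x_0=3\cdot10^{-12}$. All $a_j$ are below $0.647$.

Denote the final state by $s^*$. Stage 1 adapts Montanari's incremental message passing [8] to asymmetric couplings.

**Geometry of the accessible fixed points.** Our main result establishes each property attributed to the RM.

**Theorem 1.** *Fix $J_D\ge0.65$. There are a constant $c>0$ and a cluster $\mathcal M\subset F(J_D)$, depending on $J$ but not on the seed, such that each of the following holds w.h.p.*

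*(i) Accessibility: $s^*\in\mathcal M$.*

*(ii) Extension: $\mathcal M=-\mathcal M$. In particular, $\mathcal M$ has diameter $N$.*

*(iii) Density: for fixed $\varepsilon>0$ and $0<d\le d_0(\varepsilon)$, at least $\exp[(1-\varepsilon)Nd\ln(1/d)]$ points of $\mathcal M$ lie within distance $dN$ of $s^*$.*

*(iv) Subdominance: $e^{cN}\le|\mathcal M|\le e^{-cN}|F(J_D)|$.*

As $d\to0$, the exponent in (iii) agrees to leading order with that of the whole Hamming ball. The local entropy at $s^*$ is therefore maximal to that order.

**Convergence of the plain rule.** A *schedule* is a sequence of sets of neurons. At each step, the neurons of the current set apply (1) simultaneously.

**Theorem 2.** *(a) Let $J_D\ge1.8$. Choose the input, the initial state and the schedule independently of $J$, with $s_i(0)b_i\ge0$ for all $i$. Then w.h.p. rule (1) makes fewer than $N/10$ flips in total.*

*(b) Let $J_D\ge52$. Then w.h.p., simultaneously for all inputs, initial states and schedules, rule (1) makes fewer than $2N$ flips.*

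In both cases the network reaches an exact fixed point if the schedule keeps returning to every neuron. Part (a) covers any prescribed initial state when $b=0$. It also covers inference from the neutral state $s=0$, as used in [1], because the first step then gives $s=\operatorname{sgn}b$.

Part (b) shows that the asymmetric network has a Lyapunov function: the largest number of flips still possible from a state is finite, and it decreases whenever the state changes. Theorem 2 is proved in SM-D.

**On the role of the self-coupling.** Stages 1 and 2, followed by boundedly many steps of Stage 3, leave an arbitrarily small fraction of unstable neurons. At small $J_D$, no local procedure of bounded duration can do this. Such procedures are called *finite schemes* and are defined in SM-A.

**Proposition 3.** *If $J_D\le0.11$, the output of any finite scheme has w.h.p. at least $7\cdot10^{-6}N$ neurons with violation above $J_D$.*

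The proof is in SM-E. The threshold at which finite schemes can approach stability thus lies in $[0.11,0.65]$, strictly above the predicted geometric onset $0.07$.

**Conclusion.** The RM exists and is reached by local dynamics for every $J_D\ge0.65$, and the convergence threshold of the plain rule stays bounded as $N$ grows. Our constants do not reach the nonrigorous values $0.07$ for existence, $0.35$ for belief propagation, or $0.8$ for the plain rule. We have not shown that the plain rule itself ends in $\mathcal M$. The results are asymptotic and concern one dense, untrained module.

## End Matter

The proof of Theorem 1 uses the fact that a neuron can remove its own violation by flipping, while a small group of flips strongly disturbs only a smaller group of neurons. Approximate fixed points can then be repaired, and nearby fixed points can be joined. The estimates are uniform over states, so they apply however the states were found.

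**Lemma 1.** *W.h.p., for all real $0<\ell\le2N$, all states $s,s'$ at distance at most $\ell$, and all sets $I$ of neurons,*
$$
\sum_{i\in I}|(Js-Js')_i|\le3(|I|+\ell)\,\omega(\ell/N).\tag{2}
$$

*Proof.* Put $L(k)=k\ln(2eN/k)$. At most $e^{L(k)}$ vectors in $\{0,\pm1\}^N$ have support size $k$. If two such vectors $u,v$ have support sizes $k,k'\ge1$, then $u^{\mathsf T}Jv$ is a centered Gaussian of variance at most $kk'/N$. By a union bound,
$$
|u^{\mathsf T}Jv|^2\le\frac94\,\frac{kk'}N\,\big(L(k)+L(k')\big)
$$
for all $u,v$, except with probability at most $2\big(\sum_{k=1}^Ne^{-L(k)/8}\big)^2\to0$.

The function $L$ is increasing and concave on $(0,2N]$. Its tangent at $\ell$ gives $L(k)\le k\ln(2N/\ell)+\ell$. For $k'\le\ell$ we get $L(k)+L(k')\le(k+2\ell)\ln(2eN/\ell)$, and hence $|u^{\mathsf T}Jv|\le\frac32(k+\ell)\omega(\ell/N)$. Take $v=(s-s')/2$ and let $u$ carry the signs of $Jv$ on $I$. ∎

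We work on this event from now on. It has the following consequence, for every $\theta>0$.

**(P)** *If two states are within distance $xN$, then fewer than $\theta xN$ of their fields differ by more than $3(1+1/\theta)\omega(x)$.*

The weights $2^{-j/2}$, $j\ge0$, have sum $2+\sqrt2$ and mean index $1+\sqrt2$. Jensen's inequality therefore gives
$$
3\sum_{j\ge0}\omega(2^{-j}x)\le3(2+\sqrt2)\sqrt{x\big[\ln(2e/x)+(1+\sqrt2)\ln2\big]}\le W(x).\tag{3}
$$

**Lemma 2 (repair).** *Let $a\ge0$ and $0<x\le1$. Suppose at most $xN$ violations of $s$ exceed $a$. Run Stage 3 from $s$, with $a_0=a$ and with $x$ in place of $x_0$. Then step $j$ flips at most $2^{-j}xN$ neurons. The final state is in $F(a+3W(x))$ and within distance $2xN$ of $s$.*

*Proof.* Suppose step $j$ flips at most $2^{-j}xN$ neurons. Evaluated with the new signs and the old fields, every violation is at most $a_j$. A violation above $a_{j+1}$ therefore requires a field change above $9\omega(2^{-j}x)$. By (P) with $\theta=1/2$, fewer than $2^{-j-1}xN$ neurons have one. After the last step this number is below one. Summing over $j$ and using (3) completes the proof. ∎

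**Lemma 3 (linking).** *There is an absolute constant $C$ with the following property. For $a\ge0$ and $0<x\le1$, any two points of $F(a)$ within distance $xN$ are joined by a path of single flips inside $F(a+CW(x))$.*

*Proof.* Let $s,s'\in F(a)$ have distance $\ell\ge2$. Flip $\lfloor\ell/2\rfloor$ of the coordinates of $s$ where they differ. This gives a state $z$ within distance $2\ell/3$ of both.

Each $z_i$ equals $s_i$ or $s'_i$. Apply (P) with $\theta=1/48$ to the pairs $(z,s)$ and $(z,s')$. It follows that at most $\ell/24$ violations of $z$ exceed $a+147\omega(\ell/N)$. Lemma 2 and (3) give a point $z'\in F(a+52W(\ell/N))$ within distance $\ell/12$ of $z$. Thus $z'$ is within distance $3\ell/4$ of both $s$ and $s'$.

Repeat the construction on $(s,z')$ and $(z',s')$ until all consecutive distances are at most one. The threshold increases in total by at most $52\sum_{j\ge0}W((3/4)^jx)\le CW(x)$. ∎

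**Proof of Theorem 1.** SM-B shows that w.h.p. at most $x_0N$ violations exceed $0.646$ after Stage 2. Since $3W(x_0)<0.001$, Lemma 2 gives $s^*\in F(0.647)$.

*Parts (i) and (ii).* Fix $\delta>0$ with $CW(\delta)\le0.003$, and $j$ with $2^{1-j}x_0\le\delta/3$. Stopping Stage 3 after $j$ steps defines a finite scheme. By Lemma 2, its output is w.h.p. within distance $\delta N/3$ of $s^*$.

We interpolate between two runs, as in [6]. For independent seeds $\xi,\xi'$, put
$$
\xi^{(r)}=\cos(\pi r/2K)\,\xi+\sin(\pi r/2K)\,\xi',\qquad r=0,\dots,K.
$$
Each $\xi^{(r)}$ is a standard Gaussian seed. Consecutive seeds are w.h.p. within Euclidean distance $4\sqrt N/K$. For a large constant $K$, Lemma 4(ii) of SM-A shows that consecutive truncated outputs are w.h.p. within distance $\delta N/3$.

The $K+1$ full outputs then lie in $F(0.647)$, at consecutive distances at most $\delta N$. By Lemma 3 they belong to one cluster.

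Given $J$, let $p_{\mathcal C}$ be the probability that the output belongs to the cluster $\mathcal C$. We have shown that $\mathbb E\sum_{\mathcal C}p_{\mathcal C}^2\to1$. Let $\mathcal M$ maximize $p_{\mathcal C}$. Then $\mathbb E\,p_{\mathcal M}\to1$, which is (i).

The seed $-\xi$ gives the output $-s^*$, so w.h.p. both $s^*$ and $-s^*$ are in $\mathcal M$. The set $-\mathcal M$ is then a cluster meeting $\mathcal M$, which proves (ii).

*Part (iii).* By Lemma 4(i), the fields after Stage 2 are asymptotically standard normal. More than $0.38N$ of them thus have modulus at most $0.5$. Stage 3 flips at most $2x_0N$ neurons, so (P) leaves at least $N/3$ neurons with $|(Js^*)_i|\le0.6$.

Assume $\varepsilon<1$ and put $\theta=\varepsilon/5$. Flip any $\ell=\lfloor(1-2\theta)dN\rfloor$ of these neurons. With the old fields, all violations remain at most $0.647$. With the new fields, (P) shows that fewer than $\theta dN$ violations exceed $0.647+3(1+1/\theta)\omega(d)$.

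Repair this state by Lemma 2, moving it by at most $2\theta dN$. The result is within distance $dN$ of $s^*$, and Lemma 3 links it to $s^*$. All the threshold increases tend to zero with $d$. For small $d$, the result is therefore in $\mathcal M$.

There are at least $(3d)^{-\ell}$ choices of the flipped set. Each result arises from at most $(e/(2\theta d))^{2\theta dN}$ choices, by the standard bound on the volume of a Hamming ball. The number of distinct results is thus at least
$$
\exp\big\{N\big[(1-4\theta)\,d\ln(1/d)-O_\theta(d)-o(1)\big]\big\}.
$$
This proves (iii) and the lower bound in (iv). The upper bound in (iv) is proved in SM-C. ∎

## Supplementary Material

### A- Gaussian limit and stability of finite schemes

A *finite scheme* is an iteration
$$
v^k_i=f_k\big(\xi_i,(Jv^1)_i,\dots,(Jv^{k-1})_i\big),\qquad k=1,\dots,k_0,
$$
where $k_0$ and the measurable functions $f_k$ do not depend on $N$, $|f_k|\le1$, and the output $v^{k_0}$ is binary.

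Its *Gaussian limit* is defined recursively by $V_k=f_k(\xi,Z_1,\dots,Z_{k-1})$. Here $(Z_k)$ is centered Gaussian, independent of a scalar $\xi\sim\mathcal N(0,1)$, and
$$
\mathbb E Z_kZ_l=\mathbb E V_kV_l.\tag{4}
$$
We call $Z_k$ the field of $V_k$. We require each $f_k$ to be almost surely continuous at its limiting argument.

Every bounded portion of our dynamics that includes Stage 1 is a finite scheme. Its discontinuities occur only when a standard normal variable equals a prescribed threshold.

**Lemma 4.** *(i) The empirical law of $(\xi_i,(Jv^1)_i,\dots,(Jv^{k_0})_i)$ converges weakly, in probability, to the law of $(\xi,Z_1,\dots,Z_{k_0})$.*

*(ii) For each $\delta>0$ there is $\zeta>0$ such that the following holds w.h.p. Any change of $J$ by at most $\zeta$ in operator norm, and of the seed by at most $\zeta\sqrt N$ in Euclidean norm, changes every $v^k$ and $Jv^k$ by at most $\delta\sqrt N$.*

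*Proof.* Add an independent $\mathcal N(0,1/N)$ diagonal to $J$, and call the result $\hat J$. W.h.p. $\|\hat J-J\|=o(1)$ and both matrices have norm at most $3$.

We first prove (i) for $\hat J$ by Gaussian conditioning [9]. Orthonormalize $v^1,v^2,\dots$ successively, choosing an arbitrary new direction whenever a vector is in the span of its predecessors. Each direction is determined by the seed and the earlier products. Its image under $\hat J$ is therefore a standard Gaussian vector $\gamma^k$, independent of the past.

Thus $\hat Jv^k=\sum_{l\le k}A_{kl}\gamma^l$, where $(AA^{\mathsf T})_{kl}=v^k\cdot v^l/N$. By induction and almost sure continuity, this Gram matrix converges to (4). The empirical law of $(\xi_i,\gamma^1_i,\dots,\gamma^k_i)$ converges to a standard Gaussian law. The entries of $A$ are bounded, and every limit point of $A$ gives the covariance (4). This proves (i) for $\hat J$.

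Next we show that (i) implies (ii). Fix $\eta>0$. Let $D_r$ be the closure of the set of points where a displacement of at most $r$ can change $f_k$ by more than $\eta$. As $r\downarrow0$, these sets decrease to a subset of the discontinuities of $f_k$. For some $r>0$, therefore, w.h.p. at most $\eta N$ of the arguments lie in $D_r$.

A perturbation of the arguments of total norm $\zeta'\sqrt N$ then changes $v^k$ by at most $N(\eta^2+4\eta+4\zeta'^2/r^2)$ in squared norm. The bound on the matrix norm and induction on $k$ give (ii).

Finally, (ii) for $\hat J$ transfers (i) to $J$, and (ii) for $J$ follows in the same way. ∎

### B- Integration and correction

We work in the Gaussian limit. Throughout, $B$ denotes standard Brownian motion.

**Integration.** Let $Y_k,M_k$ be the limits of $y^k,m^k$, and put $M_n=\operatorname{sgn}Y_n$. We claim that $(Y_k)$ has the law of $(B(q_k))$.

Suppose this holds up to index $k$. Then $M_1,\dots,M_k$ have the joint law of the martingale $\mathbb E[\operatorname{sgn}B(1)\mid B(q_j)]$, $j\le k$. The Gaussian sign correlation formula gives
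$$
\mathbb EM_j^2=\frac2\pi\arcsin q_j=\frac jn.
$$
The increments $M_j-M_{j-1}$ are thus orthogonal, with variance $1/n$. By (4), their fields are independent $\mathcal N(0,1/n)$ variables, also independent of $\xi$. Since $g_k^2/n=q_{k+1}-q_k$, the claim extends to $k+1$.

Put $G=Y_n$, $S_0=\operatorname{sgn}G$ and $U=\sum_{k<n}g_k(M_k-M_{k-1})$. The $g_k$ are decreasing, so summation by parts gives $|U|\le g_1\le\sqrt{\pi/2}$. Moreover, as $n\to\infty$,
$$
\mathbb E\,US_0=\frac1n\sum_{k<n}g_k\longrightarrow\sqrt{\frac2\pi}\int_0^{\pi/2}\!\sqrt{\cos t}\,dt=\frac{\Gamma(3/4)}{\sqrt2\,\Gamma(5/4)}=0.95597\ldots
$$
Fix $n$ so that $\mathbb E\,US_0\ge0.9559$.

**Correction.** Write $\kappa=0.646$. Let $S_t$ be the state after $t$ steps of Stage 2, let $h_t$ be its field, and put $\tau_t=\mathbb P(S_t\ne S_0)$. Each neuron flips at most once, so $\tau_t$ is nondecreasing. Equation (4) gives
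$$
\mathbb E(h_t-h_u)^2=4|\tau_t-\tau_u|,\qquad c_t:=\mathbb E\,Gh_t=\mathbb E\,US_t\ge0.9559-2.507\,\tau_t.\tag{5}
$$

We prove by induction that $\tau_t\le0.008$ for all $t$. Assume this up to time $t$. For $u\le t$ we then have $c_u\ge0.9358$. Write $h_u=c_uG-R_u$, where the Gaussian vector $(R_u)$ is independent of $G$.

By symmetry, and because the density of $G$ is at most $\varphi(0)$,
$$
\tau_{t+1}=2\,\mathbb P\Big(G>0,\ \min_{u\le t}h_u<-\kappa\Big)\le\frac{2\varphi(0)}{0.9358}\,\mathbb E\Big(\max_{u\le t}R_u-\kappa\Big)_+.\tag{6}
$$

Put $\rho=0.3526$ and $\sigma^2=\rho^2-0.032$. The function $1-(0.9559-2.507\tau)^2-4\tau$ increases on $[0,0.008]$, and its value at $0.008$ is below $\sigma^2$. Hence (5) gives
$$
\mathbb ER_u^2=1-c_u^2\le\sigma^2+4\tau_u,\qquad\mathbb E(R_u-R_v)^2\le4|\tau_u-\tau_v|.
$$

We use the Sudakov–Fernique inequality in the following form [10]. If two Gaussian vectors $X,X'$ have the same means and $\mathbb E(X_u-X_v)^2\le\mathbb E(X'_u-X'_v)^2$ for all $u,v$, then $\mathbb E\max X\le\mathbb E\max X'$.

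Apply it to $R_u-\kappa$ and $\sigma Z+2B(\tau_u)-\kappa$, adding a zero coordinate to each vector. Here and below, $Z,Z'$ are independent standard normals, independent of $B$. By the reflection principle,
$$
\mathbb E\Big(\max_{u\le t}R_u-\kappa\Big)_+\le\mathbb E\big(\sigma Z+\sqrt{0.032}\,|Z'|-\kappa\big)_+\le2\,\mathbb E(\rho Z-\kappa)_+=2\rho\,\psi(\kappa/\rho),
$$
where $\psi(z)=\varphi(z)-zH(z)$ is decreasing.

We have $\kappa/\rho>1.83$. The six-decimal values $\varphi(1.83)=0.074766$ and $H(1.83)=0.033625$ give $\psi(1.83)<0.01324$. Substituting in (6),
$$
\tau_{t+1}\le\frac{4\times0.39895\times0.3526\times0.01324}{0.9358}<0.00797.
$$
This closes the induction. In particular, $\tau_{t+1}-\tau_t\to0$.

**Remaining violations.** By Lévy's identity, the largest rise of $B$ on $[0,\tau]$ has the law of $\max_{[0,\tau]}|B|$. The same holds for the largest fall. Therefore
$$
\mathbb P\Big(\max_{[0,\tau]}B-\min_{[0,\tau]}B>y\Big)\le8H(y/\sqrt\tau).\tag{7}
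$$

Consider a neuron whose violation exceeds $\kappa$ at time $T$. The probability that this happens and the neuron has not flipped is $\tau_{T+1}-\tau_T$.

If it has flipped, its field has changed by more than $2\kappa$ since that decision. By (5), $(h_t-h_0)$ has the law of $(2B(\tau_t))$. This case thus has probability at most
$$
8H(\kappa/\sqrt{0.008})\le8H(7.2)<2.5\cdot10^{-12}.
$$
Fix $T$ with $\tau_{T+1}-\tau_T<4\cdot10^{-13}$. By Lemma 4(i), w.h.p. at most $x_0N$ violations exceed $\kappa$ after Stage 2.

### C- Entropy of fixed points and subdominance

**Total entropy.** We show that
$$
N^{-1}\ln|F(J_D)|\to\ln\big(2\Phi(J_D)\big)\quad\text{in probability}.\tag{8}
$$
This formula and the moment expressions appear in [1]. We supply the maximization over the overlap and the passage to high probability.

Fix $a\ge0.6$. Independence of the rows gives $\mathbb E|F(a)|=(2\Phi(a))^Ne^{o(N)}$. Markov's inequality then gives the upper bound in (8).

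Let $\Psi(q)$ be the probability that two standard normals with correlation $q$ both exceed $-a$. Two states with overlap $q$ both belong to $F(a)$ with probability
$$
\Psi(q)^{N(1+q)/2}\,\Psi(-q)^{N(1-q)/2}\,e^{o(N)}.\tag{9}
$$
The error is uniform in $q$, since $\Psi$ is jointly continuous in $(a,q)$ and at least $2\Phi(a)-1>0$.

The Hermite expansion gives $\Psi(q)=\Phi(a)^2\big(1+\sum_{j\ge1}\beta_jq^j\big)$ with $\beta_j\ge0$. Setting $q=1$ shows that $\sum_j\beta_j=H(a)/\Phi(a)<1/2$. Using $\ln(1+z)\le z$,
$$
\sum_\pm\frac{1\pm q}2\ln\frac{\Psi(\pm q)}{\Phi(a)^2}\le\sum_{j\text{ even}}\beta_jq^j+\sum_{j\text{ odd}}\beta_jq^{j+1}\le\frac{q^2}2.
$$
At most $4^Ne^{-Nq^2/2}$ pairs have overlap $q$. Hence $\mathbb E|F(a)|^2\le e^{o(N)}(\mathbb E|F(a)|)^2$. By the Paley–Zygmund inequality, the set of matrices with $|F(a)|\ge\frac12\mathbb E|F(a)|$ has probability at least $e^{-o(N)}$.

We raise this probability by concentration, following an idea of Frieze [11]. By Gaussian concentration, $J$ is w.h.p. within Frobenius distance $o(1)$ of a matrix $J'$ in that set.

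Fix $\varepsilon>0$. Every state that belongs to $F(a)$ for $J'$ has, for $J$, only $o(N)$ violations above $a+\varepsilon$. Lemma 2 moves it by $o(N)$ to a state in $F(a+2\varepsilon)$ for $J$. Each image has at most $e^{o(N)}$ preimages. Taking $a=J_D-2\varepsilon$ and then $\varepsilon\downarrow0$ proves (8).

**Share of the RM.** Since $\mathcal M$ is connected and $\mathcal M=-\mathcal M$, every point of $\mathcal M$ has a fixed point at distance exactly $\lfloor dN\rfloor$, for each $d\in(0,1)$. Take $a=J_D$ in (9) and use $\Psi(-q)\le\Phi(a)$. The expected number of fixed points with such a neighbor is at most
$$
(2\Phi(a))^N\exp\Big\{N\Big[d\ln\frac ed+(1-d)\ln\frac{\Psi(1-2d)}{\Phi(a)}+o(1)\Big]\Big\}.
$$

For small $d$ we have $\Phi(a)-\Psi(1-2d)\ge c_a\sqrt d$ with $c_a>0$. Indeed, when the first normal is in $[-a,-a+\sqrt d]$, the second is below $-a$ with probability bounded away from zero.

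The bracket is therefore negative for a small fixed $d$. Markov's inequality and (8) give the upper bound in Theorem 1(iv).

### D- Convergence of the plain rule

We need a version of (2) in which different neurons are examined at different times. Consider a path of single flips. A *probe* is a neuron together with a time interval. Its *size* is the absolute change of that neuron's field across the interval.

**Lemma 5.** *Let a path have at most $\ell\le2N$ flips. Take $p$ probes, such that intervals belonging to the same neuron have disjoint interiors. Their total size is at most $(2p+\ell)W(\ell/N)$. If all intervals start at time zero, it is at most $(p+\ell)W(\ell/N)$.*

*Proof.* We use the dyadic decomposition of Rademacher and Menshov. Each interval is a disjoint union of aligned dyadic blocks, with at most two of each length. An interval starting at zero needs at most one of each length.

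There are at most $\ell/2^j$ blocks of length $2^j$, and each is used at most once per neuron. By (2), these blocks contribute at most $3(2p+\ell)\omega(2^j/N)$, with $p$ in place of $2p$ for initial intervals. Sum over $2^j\le\ell$ and use (3). ∎

List the flips of rule (1) chronologically, ordering simultaneous flips by label. A flip is a *repeat* if its neuron has flipped before. Between the states at which two successive flips of a neuron are decided, its field changes by more than $2J_D$, whatever the input. Each repeat thus defines a probe of size above $2J_D$, and these probes satisfy the hypothesis of Lemma 5.

**Proof of Theorem 2(b).** If $2N$ flips occur, at least $N$ of the first $2N$ are repeats. Lemma 5 then gives $2J_DN<4N\,W(2)<103N$, which contradicts $J_D\ge52$. ∎

**Proof of Theorem 2(a).** Condition on the input, the initial state and the schedule. After a change of signs, which preserves the law of $J$, we may assume $s(0)=\mathbf 1$ and $b\ge0$.

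*First flips generate Brownian fields.* Let $\pi(1),\pi(2),\dots$ list the neurons in the order of their first flips, followed by the remaining neurons in order of label. Form an $N\times(N-1)$ array $X$ by listing the off-diagonal entries of each row of $J$ in the order $\pi$.

The entries of $X$ are independent $\mathcal N(0,1/N)$. This is a form of predictable sampling [12], and it can be checked directly. The array determines $J\mathbf 1$. Once $\pi(1),\dots,\pi(k)$ are known, it also determines those columns of $J$. These data suffice to run the dynamics until the next first flip, if there is one, and so to find $\pi(k+1)$.

The map $J\mapsto X$ is therefore injective. On each event where $\pi$ is constant, it permutes independent, identically distributed coordinates. The images of these finitely many events are disjoint and have total probability one, so the map preserves the law.

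Define
$$
\Lambda_i(k)=(J\mathbf 1)_i-2\sum_{l\le k}J_{i\pi(l)}.
$$
We may now write $\Lambda_i(k)=B_i(1-1/N)-2B_i(k_i/N)$ for independent Brownian motions $B_i$. Here $k_i\in\{k-1,k\}$ accounts for the missing diagonal entry and is nondecreasing in $k$.

*Two Brownian estimates.* By Pitman's theorem [13], $2\max_{[0,t]}B-B(t)$ has the law of $\sqrt t\,\chi$, where $\chi$ has density $2r^2\varphi(r)$ on $r>0$. Put $a=1.76$ and $Q=\sqrt{0.9}\,Z+\sqrt{0.1}\,Z'$. Then
$$
P_1:=\mathbb P\Big(\min_{u\le0.1}\big(B(1)-2B(u)\big)<-a\Big)=2\,\mathbb E\big[(Z'_+)^2\,\mathbf 1_{Q>a}\big].
$$
Given $Q=z$, the variable $Z'$ is $\mathcal N(\sqrt{0.1}\,z,\,0.9)$. Gaussian integration by parts gives
$$
P_1=2\int_a^\infty\varphi(z)\Phi(z/3)\,dz+0.6\,\varphi(a)\Big[\varphi(a/3)+\frac a3\Phi(a/3)\Big].
$$
By concavity of $\Phi$ on $[0,\infty)$, the first term is at most $2H(a)\,\Phi\big(\varphi(a)/(3H(a))\big)$. Using $H(1.76)=0.039204$ and $\varphi(1.76)=0.084776$, the two terms are below $0.0600$ and $0.0387$. By the law of large numbers, w.h.p.:

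**(A)** Fewer than $0.099N$ neurons have $\min_{k\le N/10}\Lambda_i(k)<-1.76$.

Next let $\nu_i$ be the largest number of nonoverlapping subintervals of $[0,0.1]$ across which $2B_i$ changes by more than $3.48$ in modulus. By (7) and the strong Markov property, $\mathbb P(\nu_i\ge k)\le(8H(5.5))^k$, where $8H(5.5)<1.6\cdot10^{-7}$. Hence w.h.p.:

**(B)** $\sum_i\nu_i<1.7\cdot10^{-7}N$.

*Repeats cannot sustain the activity.* Put $\ell=\lfloor4\cdot10^{-7}N\rfloor$, so that $W(\ell/N)<0.03$. Cut the list of flips as soon as it contains $\lfloor N/10\rfloor$ first flips or $\ell$ repeats.

Along this list, the field of neuron $i$ is
$$
(Js)_i=\Lambda_i(k)+2(Jv)_i,
$$
where $k$ counts the first flips and $v\in\{0,1\}^N$ marks the neurons that have flipped a positive even number of times. The path $2v-\mathbf 1$ has at most $\ell$ flips, so Lemma 5 applies to the second term.

A first flip requires $\Lambda_i(k)<-1.76$ or $|2(Jv)_i|>0.04$. If the latter occurs for $p$ neurons, the bound for initial intervals gives $0.04p<0.03(p+\ell)$, so $p<3\ell$. By (A), the number of first flips is below $0.099N+3\ell<\lfloor N/10\rfloor$.

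A repeat requires a change above $3.48$ in $\Lambda_i$ or above $0.12$ in $2(Jv)_i$. By (B), fewer than $\ell/2$ repeats are of the first kind. If $p$ are of the second kind, then $0.12p<0.03(2p+\ell)$, so $p<\ell/2$. There are thus fewer than $\ell$ repeats.

The list is therefore never cut, and its total length is below $0.099N+4\ell<N/10$. ∎

### E- A lower bound for finite schemes

We prove Proposition 3. In the Gaussian limit, let $S$ be the output, let $h$ be its field, and put $\nu=\mathbb P(Sh<-J_D)$.

Orthonormalize $V_1,\dots,V_{k_0}=S$ in $L^2$, discarding dependent variables, to obtain $e_1,e_2,\dots$. By (4), their fields $\gamma_1,\gamma_2,\dots$ are independent standard normals. The variable $e_{k+1}$ is measurable with respect to $\mathcal F_k=\sigma(\xi,\gamma_1,\dots,\gamma_k)$. We have
$$
S=\sum_j\alpha_je_j,\qquad h=\sum_j\alpha_j\gamma_j,\qquad\sum_j\alpha_j^2=1.
$$

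Choose $k\ge0$ with $t:=\sum_{j\le k}\alpha_j^2\le\frac12\le\sum_{j\le k+1}\alpha_j^2$. Then
$$
\big\|\mathbb E[S\mid\mathcal F_k]\big\|_2^2\ge\frac12,\qquad\big\|\mathbb E[\operatorname{sgn}h\mid\mathcal F_k]\big\|_2^2=\frac2\pi\arcsin t\le\frac13.
$$

Given $\mathcal F_k$, the field $h$ is Gaussian with variance at least $1/2$, so its density is at most $1/\sqrt\pi$. On the event $Sh\ge-J_D$, the difference $S-\operatorname{sgn}h$ can be positive only for $h\in[-J_D,0]$, and negative only for $h\in[0,J_D]$. Therefore
$$
\big|\mathbb E[S-\operatorname{sgn}h\mid\mathcal F_k]\big|\le\frac{2J_D}{\sqrt\pi}+2\,\mathbb P(Sh<-J_D\mid\mathcal F_k).
$$

The triangle inequality in $L^2$ now gives
$$
\frac1{\sqrt2}\le\frac1{\sqrt3}+\frac{2J_D}{\sqrt\pi}+2\sqrt\nu.
$$
For $J_D\le0.11$ this forces $\sqrt\nu>0.0028$, so $\nu>7\cdot10^{-6}$. Lemma 4(i) completes the proof. ∎
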